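\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\DRic}{\mathrm{DRic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\TT}{\mathrm{TT}}
\newcommand{\cS}{\mathcal S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\sE}{\mathscr E}
\newcommand{\sH}{\mathscr H}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sK}{\mathscr K}
\newcommand{\sN}{\mathscr N}
\newcommand{\sU}{\mathscr U}
\newcommand{\sW}{\mathscr W}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Generic Exactness for Linearized Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

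\begin{abstract}
Leder has described solvability and uniqueness for the linearized Ricci equation on a compact manifold with boundary by two cohomology modules. We show that the module governing solvability is always infinite-dimensional in dimension $n\geq4$: up to finite-dimensional spaces, it is the space of transverse-traceless tensors on the boundary. Adding these tensors to the complex makes the cohomology finite-dimensional in every dimension and for every tensorial error term, with no compatibility assumption, and we compute its Euler characteristic. Our main result is that for $n\geq 4$ the completed complex is exact for an open dense set of metrics, with no condition on curvature or topology. We also determine the generic cohomology in dimension three, and for every fixed metric and a generic error term. Finally, for zero error term, uniqueness holds if the Ricci tensor is nondegenerate at one boundary point, and it can fail otherwise, even on the ball.
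\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $(M,g)$ be a smooth compact connected Riemannian manifold of dimension $n\geq3$ with nonempty boundary $\Sigma$. Let $\nu$ be the outward unit normal, $\gamma$ the induced metric and $A=\nabla\nu$ the second fundamental form. We write $\cS$ for the smooth symmetric two-tensors on $M$, $\fX$ for the smooth vector fields, and $\fX_0$ for those vanishing on $\Sigma$. Fix a smooth bundle endomorphism $\Gamma$ of $S^2T^*M$, called the \emph{error term}. Given $T\in\cS$, the linearized Ricci problem asks for $\sigma\in\cS$ with
\begin{equation}\label{eq:problem}
\begin{aligned}
&\DRic_g\,\sigma+\Gamma\sigma=T,\qquad&&\delta\sigma=0\qquad&&\text{in }M,\\
&\sigma^\top=0,&&A'\sigma=0&&\text{on }\Sigma.
\end{aligned}
\end{equation}
Here $\delta=-\operatorname{div}$, $\sigma^\top$ is the pullback of $\sigma$ to $\Sigma$, and $A'$ is the linearization of $g\mapsto A$. Let $\cS_t\subset\cS$ be the subspace defined by the two boundary conditions.

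If $\Ric_g=\lambda g$, $\Gamma=-\lambda\,\mathrm{Id}$ and $\pi_1(M,\Sigma)=0$, solutions are unique, by the work of Anderson and Herzlich \cite{And08,AHe08}. Leder \cite{Led25}, building on \cite{KL23,Led25B}, developed a cohomological theory for arbitrary $g$. To describe it, put
\[
\delta^*X=\tfrac12\mathcal L_Xg,\qquad B\sigma=\sigma-\tfrac12(\tr\sigma)g,\qquad L=B(\DRic_g+\Gamma).
\]
The formal adjoint of $L$ is $L^*=B\,\DRic_g+\Gamma^*B$. Let
\[
V=\{\sigma\in\cS:\delta\sigma=0\},\qquad W=\{\eta\in V:\eta(\nu)=0\},
\]
where $\eta(\nu)=\eta(\nu,\cdot)|_\Sigma$, and let $P$ be the $L^2$-orthogonal projection onto $V$. Leder's complex begins with $\fX_0\xrightarrow{\delta^*}\cS_t\xrightarrow{LP}\cS$, and his cohomology modules are
\[
\sE^1=\{\sigma\in V\cap\cS_t:L\sigma=0\},\qquad \sE^2=\{\eta\in W:PL^*\eta=0\}.
\]
The first is the kernel of \eqref{eq:problem}. His solvability theorem \cite[Thm.~4]{Led25} assumes the compatibility condition
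\begin{equation}\label{eq:compat}
(L\sigma)(\nu)=0\qquad\text{for all }\sigma\in\cS_t .
\end{equation}
It states that \eqref{eq:problem} is then solvable if and only if $S=BT$ is annihilated by a lifted divergence $\boldsymbol\delta$, has $S(\nu)=0$, and is orthogonal to $\sE^2$.

This theory has three limitations. First, for $\Gamma=0$, condition \eqref{eq:compat} forces $\Ric_g|_\Sigma=0$. Second, $\sE^2$ is shown to be finite-dimensional only for $n=3$. Third, the vanishing theorems \cite[Thms.~5, 6]{Led25} need curvature inequalities and a convex boundary. The one for $\sE^2$ also needs a round umbilic boundary, and applies only to elements of constant trace that satisfy a boundary condition on the linearized Weyl tensor. Leder suggests \cite[Sec.~1.3]{Led25} that in higher dimensions the framework may have to be modified before its cohomology can vanish.

\subsection{Main results}\label{sec:main}
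We show that a modification is necessary, construct one, and determine its generic cohomology. Let $\TT$ be the space of trace-free, divergence-free symmetric tensors on $(\Sigma,\gamma)$, and $\Pi$ the $L^2$-orthogonal projection onto it. Set
\[
c=\dim\{\text{conformal Killing fields of }(\Sigma,\gamma)\},\qquad
k=\dim\{\text{Killing fields of }(M,g)\},
\]
where Killing fields are subject to no boundary condition.

\medskip
\textbf{Solvability.} Our construction rests on a local boundary-value problem for a pair $(\sigma,X)\in\cS\oplus\fX$:
\begin{equation}\label{eq:aux}
\begin{aligned}
&L\sigma+\delta^*X=S,\qquad \delta\sigma=0&&\text{in }M,\\
&\sigma^\top=0,\qquad \tr_\gamma A'\sigma=0,\qquad\delta_\gamma A'\sigma=0\qquad&&\text{on }\Sigma .
\end{aligned}
\end{equation}
Let $\sZ$ be its space of solutions for $S=0$, and define
\[
\sH^2=\{\eta\in\sE^2:\Pi\eta^\top=0\},\qquad
\sH^3=\{(X,A'\sigma):(\sigma,X)\in\sZ\}\subset\fX\oplus\TT .
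\]

\begin{theorem}[The completed complex]\label{thm:complex}
Let $g$ and $\Gamma$ be arbitrary. Then $\sZ$ and $\sH^2$ are finite-dimensional, and \eqref{eq:aux} is solvable if and only if $S\perp\sH^2$. Define a linear map $\mathcal D$ on $\cS$ to be zero on $\sH^2$, and to send $S\perp\sH^2$ to the component of $(X,A'\sigma)$ orthogonal to $\sH^3$, where $(\sigma,X)$ is any solution of \eqref{eq:aux}. Then
\begin{equation}\label{eq:complex}
0\longrightarrow\fX_0\xrightarrow{\ \delta^*\ }\cS_t\xrightarrow{\ LP\ }\cS\xrightarrow{\ \mathcal D\ }\fX\oplus\TT\longrightarrow0
\end{equation}
is a complex of continuous maps. Its cohomology is $0,\sE^1,\sH^2,\sH^3$, and
\begin{equation}\label{eq:euler}
\dim\sE^1-\dim\sH^2+\dim\sH^3=\dim\sZ-\dim\sH^2=c .
\end{equation}
In particular, \eqref{eq:problem} is solvable if and only if $\mathcal D(BT)=0$ and $BT\perp\sH^2$.
\end{theorem}

The solvability criterion can also be written with Leder's operator. For every $\Gamma$ he constructs the orthogonal projection $Q$ of $\cS$ onto $\ker(PL^*)$ along $LP(\cS_t)$, and sets $\boldsymbol\delta=\delta Q$ \cite[App.~A]{Led25}. Then \eqref{eq:problem} is solvable if and only if $S=BT$ satisfies
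\[
\boldsymbol\delta S=0,\qquad (QS)(\nu)=0,\qquad\Pi(QS)^\top=0,\qquad S\perp\sH^2 .
\]
Indeed, the first three conditions say that $QS\in\sH^2$, and the last that $QS\perp\sH^2$. Under \eqref{eq:compat} one has $(QS)(\nu)=S(\nu)$, so the first two conditions are his. We use no other result of \cite{Led25}. The next theorem shows that the third condition is needed if the remaining obstruction is to be finite-dimensional.

\begin{theorem}[Second cohomology]\label{thm:E2}
Let $g$ and $\Gamma$ be arbitrary. The map $\eta\mapsto\Pi\eta^\top$, whose kernel is $\sH^2$, sends $\sE^2$ onto the orthogonal complement in $\TT$ of the finite-dimensional space $\{A'\sigma:(\sigma,X)\in\sZ\}$. If $n\geq4$, then $\sE^2$ is infinite-dimensional. If $n=3$, then
\begin{equation}\label{eq:dim3}
\dim\sE^2=\dim\sK-6\chi(M),\qquad\text{where }\ \sK=\{(\sigma,X)\in\sZ:A'\sigma=0\}.
\end{equation}
\end{theorem}

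Since $(0,X)\in\sK\subset\sZ$ for every Killing field $X$, we always have
\begin{equation}\label{eq:lower}
\dim\sH^2\geq\max(0,k-c),\qquad\text{and for $n=3$,}\quad\dim\sE^2\geq\max(0,k-6\chi(M)).
\end{equation}

\medskip
\textbf{Vanishing.} Spaces of metrics and of error terms carry the $C^\infty$ topology. The following is our main result.

\begin{theorem}[Generic exactness]\label{thm:generic}
For every $M$ and every $\Gamma$, including $\Gamma=0$, there is an open dense set of metrics for which the following holds.
\begin{enumerate}
\item If $n\geq4$, the complex \eqref{eq:complex} is exact, problem \eqref{eq:aux} has exactly one solution for every $S$, and $\eta\mapsto\Pi\eta^\top$ is an isomorphism $\sE^2\to\TT$.
\item If $n=3$, then $\sE^1=0$, $\sH^2=0$, $\dim\sH^3=c$ and $\dim\sE^2=\max(0,-6\chi(M))$.
\end{enumerate}
\end{theorem}

For $n=3$ the number $c$ depends only on the topology of $\Sigma$. It is zero exactly when all components of $\Sigma$ have negative Euler characteristic.

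Leder's vanishing theorems fix the metric and exploit the freedom in $\Gamma$. In that setting the bounds \eqref{eq:lower} are the only obstruction.

\begin{theorem}[Optimal vanishing for every metric]\label{thm:errorterm}
Let $g$ and $\Gamma_0$ be arbitrary. Among the error terms that agree with $\Gamma_0$ to infinite order along $\Sigma$, there is an open dense set for which $\sE^1=0$, $\dim\sH^3=\max(k,c)$, and equality holds in \eqref{eq:lower}.
\end{theorem}

If $\Gamma_0$ satisfies \eqref{eq:compat}, so do all these error terms. Thus for $n=3$, Leder's module $\sE^2$ vanishes for some compatible $\Gamma$ if and only if $k\leq6\chi(M)$. This holds for every metric when $\Sigma$ is a sphere. In any dimension, $\sH^2$ vanishes for some $\Gamma$ if and only if $k\leq c$, which holds whenever $\Sigma$ is conformally round. Unlike the Bochner theorems of \cite{Led25}, Theorem~\ref{thm:errorterm} does not exhibit a particular $\Gamma$.

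\medskip
\textbf{Uniqueness.} For $\sE^1$ there is also an explicit criterion. Define an endomorphism of $TM|_\Sigma$ by
\[
\Theta w=\Ric_g(w)+2\big(B\Gamma(w\odot\nu)\big)(\nu),\qquad w\odot\nu=\tfrac12(w\otimes\nu+\nu\otimes w).
\]
If $\Gamma=-\lambda\,\mathrm{Id}$, then $\Theta=\Ric_g-\lambda$. By Lemma~\ref{lem:orders} below, \eqref{eq:compat} means $\Theta=0$.

\begin{theorem}[Uniqueness from one boundary point]\label{thm:unique}
If $\Theta$ is invertible at one point of $\Sigma$, then $\sE^1=0$. In particular, for any metric, $\sE^1=0$ for $\Gamma=-\lambda\,\mathrm{Id}$ and all but at most $n$ values of $\lambda$.
\end{theorem}

Nondegeneracy of the Ricci tensor is the familiar hypothesis of DeTurck's local existence theorem \cite{DeT81}. The Einstein case is the opposite extreme, and there uniqueness holds when $\pi_1(M,\Sigma)=0$. One might therefore expect this topological condition to give uniqueness for all metrics. It does not.

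\begin{theorem}[Failure of uniqueness]\label{thm:example}
For every $n\geq3$ there is a smooth metric on the closed $n$-ball for which $\sE^1\neq0$ with $\Gamma=0$.
\end{theorem}

\medskip
\textbf{Methods.} The index computations start from Anderson's theorem that the conformal class and the mean curvature are elliptic boundary data \cite{And08}; for their self-adjointness see also \cite{Wit21,AHu24}. An and Huang \cite{AHu24} prove generic nondegeneracy of these data within classes of Einstein metrics, by deforming the domain. Like them, we work where the dimension of a kernel is locally constant. We then test the second variation on rapidly oscillating perturbations. This idea comes from Henry \cite{Hen05} and from Ceki\'c and Lefeuvre \cite{CL21}; a related second-variation argument appears in \cite{CKL26}. The step specific to Ricci curvature is the computation of a quartic term, with coefficient $-\frac{5n-11}{8(n-2)}$, which no other term can cancel.

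\subsection{Outlook}
Theorem~\ref{thm:example} and \eqref{eq:lower} show that Theorem~\ref{thm:generic} cannot hold for all metrics. We do not describe the exceptional set. Also, $\Gamma$ is held fixed in that theorem. Error terms that come from a connection on the space of metrics vary with $\Ric_g$, and would change the quartic term. We do not treat that case, or the nonlinear problem.

\subsection{Structure of the paper}
Section~\ref{sec:setup} collects geometric identities. Theorems~\ref{thm:complex} and~\ref{thm:E2} are proved in Section~\ref{sec:hodge}, Theorems~\ref{thm:generic}--\ref{thm:unique} in Section~\ref{sec:analysis}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}. The appendix proves a unique continuation result and a lemma on generic metrics.

\section{Setup}\label{sec:setup}

\subsection{Green's formulae}
We identify vectors and covectors by $g$. Pointwise inner products are written $(\cdot,\cdot)$, and $L^2$ products $\la\cdot,\cdot\ra$ or $\la\cdot,\cdot\ra_\Sigma$. Put $\Delta=\nabla^*\nabla$, $\beta=\delta B$ and $H=\tr_\gamma A$. The trace-free part of a tensor $\mu$ on $\Sigma$ is $\mu_\circ$. Recall \cite[Ch.~1]{Bes87} that
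\begin{equation}\label{eq:DRic}
\DRic=\tfrac12\Delta_L-\delta^*\beta,\qquad 2\beta\delta^*=\Delta-\Ric,\qquad
\la\delta^*X,\sigma\ra=\la X,\delta\sigma\ra+\la X,\sigma(\nu)\ra_\Sigma ,
\end{equation}
where the Lichnerowicz Laplacian $\Delta_L$ commutes with the trace. The operator $L^*$ has the same form as $L$, with error term $B^{-1}\Gamma^*B$. Hence every statement about $L$ applies to $L^*$.

On $\Sigma$ write $\mu=\sigma^\top$, $v=\sigma(\nu)^\top$, $\phi=\sigma(\nu,\nu)$ and $A\circ\mu=\frac12(A\mu+\mu A)$. The Gauss and Weingarten formulae give
\begin{equation}\label{eq:bdry}
\begin{aligned}
2A'\sigma&=(\nabla_\nu\sigma)^\top+2A\circ\mu-2\delta_\gamma^*v-\phi A,\\
\delta\sigma&=-(\nabla_\nu\sigma)(\nu)+\delta_\gamma\mu-Hv-Av+\big(\delta_\gamma v-H\phi+(A,\mu)\big)\nu .
\end{aligned}
\end{equation}
Define
\[
\pi\sigma=\theta-(\tr_\gamma\theta)\gamma,\qquad\text{where }\theta=A'\sigma-\tfrac12A\circ\sigma^\top .
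\]
If $\sigma^\top=0$, then $\pi\sigma\in\TT$ if and only if $A'\sigma\in\TT$, and in that case $\pi\sigma=A'\sigma$. The following formula is well known; cf.\ \cite{AHu24,Led25}.

\begin{lemma}\label{lem:green}
$\la L\sigma,\eta\ra-\la\sigma,L^*\eta\ra=\la\sigma^\top,\pi\eta\ra_\Sigma-\la\pi\sigma,\eta^\top\ra_\Sigma$.
\end{lemma}

\begin{proof}
We may take $\Gamma=0$. With $\tau=\tr\sigma$ we then have
\[
2L\sigma=\Delta_L\sigma-2\delta^*\delta\sigma-\nabla^2\tau-(\Delta\tau+\delta\delta\sigma)g .
\]
One integration by parts writes $2\la L\sigma,\eta\ra$ as a form symmetric in $\sigma,\eta$, plus
\[
\int_\Sigma-(\nabla_\nu\sigma,\eta)-\eta(\nu,2\delta\sigma+d\tau)+\big(\partial_\nu\tau+(\delta\sigma)(\nu)\big)\tr\eta .
\]
Insert the second line of \eqref{eq:bdry}, integrate by parts on $\Sigma$, and discard symmetric forms. With $\mu'=(\nabla_\nu\sigma)^\top$, what remains is
\[
\big\la-\mu'+2\delta^*_\gamma v+\phi A+\big(\tr_\gamma\mu'+2\delta_\gamma v-H\phi+(A,\mu)\big)\gamma,\ \eta^\top\big\ra_\Sigma .
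\]
This equals $-2\la\pi\sigma,\eta^\top\ra_\Sigma$ plus the symmetric form $\la A\circ\sigma^\top,\eta^\top\ra_\Sigma$. Now antisymmetrize.
\end{proof}

\subsection{Gauge invariance and the constraint equations}

\begin{lemma}\label{lem:orders}
\leavevmode
\begin{enumerate}
\item[(a)] The operators $L\delta^*$ and $\delta L$ have order at most one.
\item[(b)] Let $X|_\Sigma=Y+f\nu$ with $Y$ tangential. Then $(\delta^*X)^\top=\delta_\gamma^*Y+fA$, and $A'\delta^*X+\frac12\nabla_\gamma^2f$ is a first-order operator on $\Sigma$ applied to $(Y,f)$. In particular $\delta^*\fX_0\subset\cS_t$.
\item[(c)] Up to terms of order at most one in $\sigma$,
\[
(L\sigma)(\nu)=-\delta_\gamma\pi\sigma-\tfrac12\big(\Delta_\gamma\tr_\gamma\sigma^\top+\delta_\gamma\delta_\gamma\sigma^\top\big)\nu .
\]
\item[(d)] If $\sigma\in\cS_t$, then $\sigma|_\Sigma=w\odot\nu$ for a unique $w$, and $2(L\sigma)(\nu)=\Theta w$.
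\end{enumerate}
\end{lemma}

\begin{proof}
Diffeomorphism invariance gives $\DRic\,\delta^*X=\frac12\mathcal L_X\Ric$, and $\delta L$ is the formal adjoint of $L^*\delta^*$. This proves (a). Part (b) is the usual formula for the variation of $(\gamma,A)$ when a hypersurface moves with velocity $X/2$.

The Gauss and Codazzi equations read
\[
(B\Ric)(\nu)=-\delta_\gamma(A-H\gamma)-\tfrac12\big(\mathrm{Sc}_\gamma-H^2+|A|^2\big)\nu .
\]
The linearizations of the tangential and normal components of the left side differ from those components of $(L\sigma)(\nu)$ by tensorial expressions in $\sigma|_\Sigma$. This gives (c). It also shows that $(L\sigma)(\nu)=0$ if $\sigma\in\cS_t$ and $\sigma|_\Sigma=0$.

For (d), choose $X\in\fX_0$ with $\nabla_\nu X=w$. Then $\sigma-\delta^*X$ lies in $\cS_t$ and vanishes on $\Sigma$, so $(L\sigma)(\nu)=(L\delta^*X)(\nu)$. On $\Sigma$ we have $\frac12\mathcal L_X\Ric=\Ric(w)\odot\nu$, and $(B(z\odot\nu))(\nu)=z/2$ for every $z$.
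\end{proof}

\subsection{Standard decompositions}\label{sec:facts}
For an integer $s\geq1$, a superscript $s$ denotes the $H^s$ version of a space of sections on $M$. We write $H^r$ for Sobolev spaces of sections over $\Sigma$. We use the following classical facts.

The Dirichlet problem for $\delta\delta^*$ is elliptic and uniquely solvable. The traction problem $X\mapsto(\delta\delta^*X,(\delta^*X)(\nu))$ is elliptic and self-adjoint. Its kernel consists of the Killing fields, which are determined by their boundary values. Consequently there are $L^2$-orthogonal topological splittings
\[
\cS^s=V^s\oplus\delta^*\fX_0^{s+1}=W^s\oplus\delta^*\fX^{s+1},
\]
with projections $P$ onto $V^s$ and $P_W$ onto $W^s$. Moreover, the map
\begin{equation}\label{eq:traction}
V^s\to W^s\oplus H^{s-1/2},\qquad S\mapsto(P_WS,S(\nu)),
\end{equation}
is injective, with cokernel of dimension $k$.

On $\Sigma$, the conformal Killing operator $\mathcal CY=(\delta_\gamma^*Y)_\circ$ has injective symbol. Hence the trace-free tensors split as $\TT\oplus\im\mathcal C$ in every Sobolev class. If $\dim\Sigma\geq3$, then $\dim\TT=\infty$, because an operator with surjective and non-injective symbol has infinite-dimensional smooth kernel \cite{BEM76}. If $\dim\Sigma=2$, the Riemann--Roch theorem gives $c-\dim\TT=3\chi(\Sigma)=6\chi(M)$.

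\section{Hodge theory for the completed complex}\label{sec:hodge}

We write $\equiv$ for equality modulo compact operators, and use two elementary rules. First, consider a product of two operators, or a block triangular operator with two diagonal blocks. If two of the three operators involved are Fredholm, then so is the third, and the index is additive.

Second, suppose that one of the operators below is Fredholm for all $s\geq1$, with index independent of $s$. As $s$ grows its kernel can only shrink and, by density, the annihilator of its range can only grow. Both are therefore independent of $s$. So the kernel is smooth, and smooth elements of the range have smooth preimages.

\subsection{Anderson's boundary conditions}

\begin{proposition}\label{prop:anderson}
The operator
\[
\mathcal A:V^{s+2}\to V^s\oplus H^{s+3/2}\oplus H^{s+1/2},\qquad
\mathcal A\sigma=(PL\sigma,\ \sigma^\top_\circ,\ \tr_\gamma\pi\sigma),
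\]
is Fredholm of index zero.
\end{proposition}

\begin{proof}
We may take $\Gamma=0$. We first recall, following \cite{And08}, why
\[
\mathcal P\sigma=(L\sigma+B\delta^*\beta\sigma,\ \beta\sigma|_\Sigma,\ \sigma^\top_\circ,\ \tr_\gamma\pi\sigma)
\]
is Fredholm of index zero on $\cS^{s+2}$. Its interior part is $\frac12B\Delta_L$, and it has $n(n+1)/2$ boundary conditions. After a rotation and a scaling, a decaying model solution in $\{x_n\geq0\}$ is $e^{ix_1-x_n}\hat\sigma$. The boundary conditions say that $\hat\sigma^\top=u\gamma$, that $\hat\sigma_{jn}=0$ for $1<j<n$, and that
\[
(n-1)u+2i\hat\sigma_{1n}=0,\qquad i\hat\sigma_{1n}-\hat\sigma_{nn}=-\tfrac12\tau,\qquad iu-\hat\sigma_{1n}=\tfrac i2\tau,
\]
where $\tau=(n-1)u+\hat\sigma_{nn}$. The first two equations give $\hat\sigma_{nn}=0$, and the third then gives $(n-2)u=0$. Hence $\hat\sigma=0$ and the problem is elliptic. So $\mathcal P$ is Fredholm, and the annihilator of its range consists of smooth sections \cite[\S20.1]{Hor85}.

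By Lemma~\ref{lem:green} and \eqref{eq:DRic}, the boundary term in Green's formula for $L+B\delta^*\beta$ is
\[
\la\sigma^\top,\pi\eta\ra_\Sigma-\la\pi\sigma,\eta^\top\ra_\Sigma+\la\beta\sigma,(B\eta)(\nu)\ra_\Sigma-\la(B\sigma)(\nu),\beta\eta\ra_\Sigma .
\]
By \eqref{eq:bdry}, the four traces of $\sigma$ in this expression can be prescribed independently. This identifies the annihilator of $\im\mathcal P$ with $\ker\mathcal P$, so $\ind\mathcal P=0$.

We now remove the gauge term. The map
\[
J:V^s\oplus\fX^{s+1}\to\cS^s\oplus H^{s+1/2},\qquad J(S,w)=(S+B\delta^*w,\ w|_\Sigma),
\]
has index zero. Indeed, under the isomorphism $(P,\delta):\cS^s\to V^s\oplus\fX^{s-1}$ it is triangular, and its diagonal blocks are the identity and the Dirichlet problem for $\frac12(\Delta-\Ric)$. By Lemma~\ref{lem:orders}(a), $(1-P)L=\delta^*(\delta\delta^*)^{-1}\delta L$ is compact. Hence $\mathcal P\equiv(J\oplus\mathrm{Id})\mathcal A'$, where
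\[
\mathcal A'\sigma=(PL\sigma,\ \beta\sigma,\ \sigma^\top_\circ,\ \tr_\gamma\pi\sigma),
\]
and $\mathcal A'$ has index zero. For $X\in\fX_0^{s+3}$, Lemma~\ref{lem:orders} gives $\mathcal A'\delta^*X\equiv(0,\frac12(\Delta-\Ric)X,0,0)$. Thus $\mathcal A'$ is triangular modulo compact operators on $V^{s+2}\oplus\delta^*\fX_0^{s+3}$. Its diagonal blocks are $\mathcal A$ and a Dirichlet problem of index zero.
\end{proof}

\subsection{Two index computations}
Define
\[
\begin{aligned}
\mathcal F&:V^{s+2}\oplus\fX^{s+1}\to\cS^s\oplus H^{s+3/2}\oplus(1-\Pi)H^{s+1/2},\\
\mathcal G&:W^{s+2}\to V^s\oplus\Pi H^{s+3/2},
\end{aligned}
\]
by
\[
\mathcal F(\sigma,X)=\big(L\sigma+\delta^*X,\ \sigma^\top,\ (1-\Pi)\pi\sigma\big),\qquad
\mathcal G\eta=(PL^*\eta,\ \Pi\eta^\top).
\]

\begin{proposition}\label{prop:index}
Both operators are Fredholm, with $\ind\mathcal F=c$ and $\ind\mathcal G=k-c$.
\end{proposition}

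\begin{proof}
\emph{The operator $\mathcal G$.} For $Y,f\in H^{s+5/2}$, let $X$ solve $\delta\delta^*X=0$ with $X|_\Sigma=Y+f\nu$. The map $(\eta,Y,f)\mapsto\eta+\delta^*X$, where $\eta\in W^{s+2}$, is onto $V^{s+2}$ and has a kernel of dimension $k$. Follow it by the operator $\mathcal A$ associated with $L^*$. The result has index $k$. By Lemma~\ref{lem:orders}(a),(b), modulo compact operators it is
\[
(\eta,Y,f)\mapsto\big(PL^*\eta,\ \ \eta^\top_\circ+\mathcal CY,\ \ \tr_\gamma\pi\eta-\tfrac{n-2}2\Delta_\gamma f\big).
\]
Split the middle component along $\TT\oplus\im\mathcal C$. The operator becomes triangular. Its diagonal blocks are $\mathcal G$, the map $\mathcal C$ onto its image, of index $c$, and a multiple of $\Delta_\gamma$, of index zero. Hence $\ind\mathcal G=k-c$.

\emph{The operator $\mathcal F$.} Split $\cS^s=W^s\oplus\delta^*\fX^{s+1}$. Then $\mathcal F$ is triangular. One diagonal block is $\delta^*$ onto its image, of index $k$. The other is
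\[
\mathcal F_0\sigma=\big(P_WL\sigma,\ \sigma^\top,\ (1-\Pi)\pi\sigma\big).
\]
Now apply \eqref{eq:traction} to the first component of $\mathcal A$, which gives an operator of index $-k$. By Lemma~\ref{lem:orders}(c) and the compactness of $(1-P)L$, this operator equals $(\mathrm{Id}\oplus b_1\oplus b_2)\mathcal F_0$, up to compact operators and the order of components, where
\[
b_1\mu=\big(-\tfrac12(\Delta_\gamma\tr_\gamma\mu+\delta_\gamma\delta_\gamma\mu),\ \mu_\circ\big),\qquad
b_2\theta=(-\delta_\gamma\theta,\ \tr_\gamma\theta)\quad(\theta\in\ker\Pi).
\]
Since $b_1(u\gamma)=(-\frac{n-2}2\Delta_\gamma u,0)$, the operator $b_1$ has index zero. The divergence is injective on $\im\mathcal C$, and its range is the orthogonal complement of $\ker\mathcal C$. So $b_2$ is injective and has index $-c$. Therefore $\ind\mathcal F_0=c-k$ and $\ind\mathcal F=c$.
\end{proof}

\subsection{Proofs of the solvability results}

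\begin{proof}[Proof of Theorem~\ref{thm:complex}]
We have $\ker\mathcal F=\sZ$ and $\ker\mathcal G=\sH^2$, so both are finite-dimensional. For $\sigma\in V$, $X\in\fX$ and $\eta\in W$, Lemma~\ref{lem:green} gives
\begin{equation}\label{eq:duality}
\la L\sigma+\delta^*X,\eta\ra-\la\sigma^\top,\pi\eta\ra_\Sigma+\la(1-\Pi)\pi\sigma,\eta^\top\ra_\Sigma
=\la\sigma,PL^*\eta\ra-\la\pi\sigma,\Pi\eta^\top\ra_\Sigma .
\end{equation}
For $\eta\in\sH^2$, the left side defines a functional that annihilates $\im\mathcal F$. It is nonzero unless $\eta=0$. For $(\sigma,X)\in\sZ$, the right side defines a functional that annihilates $\im\mathcal G$. It is nonzero unless $\sigma=0$, in which case $X$ is Killing. By Proposition~\ref{prop:index},
\[
\dim\sH^2\leq\dim\sZ-c,\qquad \dim\sZ-k\leq\dim\sH^2-(k-c).
\]
Both inequalities must be equalities. So $\dim\sZ-\dim\sH^2=c$, and these functionals cut out the two ranges exactly. In particular, $(S,0,0)\in\im\mathcal F$ if and only if $S\perp\sH^2$. This is the solvability statement for \eqref{eq:aux}. The map $(\sigma,X)\mapsto(X,A'\sigma)$ from $\sZ$ onto $\sH^3$ has kernel $\sE^1\oplus0$, which completes the proof of \eqref{eq:euler}.

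Two solutions of \eqref{eq:aux} differ by an element of $\sZ$, so $\mathcal D$ is well defined. It is continuous because $\mathcal F$ is Fredholm for every $s$. If $S\perp\sH^2$, then $\mathcal DS=0$ exactly when some solution of \eqref{eq:aux} has $X=0$ and $A'\sigma=0$. By Lemma~\ref{lem:orders}(b), $P$ does not change $\sigma^\top$ or $A'\sigma$. Hence
\[
\ker(LP|_{\cS_t})=\delta^*\fX_0\oplus\sE^1,\qquad\ker\mathcal D=LP(\cS_t)\oplus\sH^2 .
\]
Given $(X,\theta)\in\fX\oplus\TT$, use \eqref{eq:bdry} and then $P$ to find $\sigma\in V$ with $\sigma^\top=0$ and $A'\sigma=\theta$. Taking $S=L\sigma+\delta^*X$ shows that $\im\mathcal D=(\sH^3)^\perp$. Finally, $\delta^*$ is injective on $\fX_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E2}]
By the description of $\im\mathcal G$ just obtained, $(0,\theta)\in\im\mathcal G$ if and only if $\theta\perp A'\sigma$ for all $(\sigma,X)\in\sZ$. This is the first assertion. It gives
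\[
\dim\sE^2=\dim\sH^2+\dim\TT-(\dim\sZ-\dim\sK)=\dim\sK+\dim\TT-c .
\]
The rest follows from the facts on $\dim\TT$ in Section~\ref{sec:facts}.
\end{proof}

\section{Cohomology analysis}\label{sec:analysis}

\subsection{Unique continuation and the first cohomology}
Consider the operator in \eqref{eq:aux} and its formal adjoint,
\[
F(\sigma,X)=(L\sigma+\delta^*X,\ \delta\sigma),\qquad F^*(\eta,Y)=(L^*\eta+\delta^*Y,\ \delta\eta).
\]
The next proposition is proved in the appendix. It applies equally to $F^*$.

\begin{proposition}\label{prop:ucp}
On a connected manifold without boundary, every solution $u\in H^2_{\rm loc}\oplus H^1_{\rm loc}$ of $Fu=0$ is smooth. If it vanishes on a nonempty open set, it vanishes identically.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\sigma\in\sE^1$, and let $\Sigma_0\subset\Sigma$ be a small disc on which $\Theta$ is invertible. By Lemma~\ref{lem:orders}(d), $\sigma=0$ on $\Sigma_0$. Since $A'\sigma=0$ and $\delta\sigma=0$, \eqref{eq:bdry} gives $\nabla_\nu\sigma=0$ there. Attach an exterior collar along $\Sigma_0$, extend $g$ and $\Gamma$ smoothly, and extend $\sigma$ by zero. The extension is in $H^2_{\rm loc}$ and satisfies $F(\sigma,0)=0$. By Proposition~\ref{prop:ucp}, $\sigma=0$.
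\end{proof}

\subsection{Kernels of constant dimension}
Let $\sN=\{\eta\in V:PL^*\eta=0\}$, so that $\sH^2\subset\sE^2\subset\sN$. By Proposition~\ref{prop:anderson}, the boundary data $(\eta_\circ^\top,\tr_\gamma\pi\eta)$ of $\eta\in\sN$ can be prescribed subject to finitely many conditions. Hence
\[
\dim\sN=\infty .
\]
For each $\eta\in\sN$ there is a unique $Y\in\fX_0$ with $F^*(\eta,Y)=0$. We identify $\eta$ with $(\eta,Y)$, and $\sigma\in\sE^1$ with $(\sigma,0)$.

We treat three pairs of spaces at once:
\begin{equation}\label{eq:pairs}
(\sU,\sW)=(\sZ,\sH^2),\qquad(\sK,\sE^2),\qquad(\sE^1,\sN).
\end{equation}
In each case $\sU$ is the kernel of $F:\mathcal U\to\cS^1\oplus\fX^2$ on a closed subspace $\mathcal U\subset\cS^3\oplus\fX^2$. For the first pair, $\mathcal U$ is defined by $\sigma^\top=0$, $\tr_\gamma\pi\sigma=0$ and $\delta_\gamma\pi\sigma=0$. For the second we add the condition $\pi\sigma=0$, and for the third also $X=0$. Lemma~\ref{lem:green} shows that $F(\mathcal U)\perp\sW$ in each case.

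Apply Proposition~\ref{prop:index} to $(P\sigma,X)$, and use $\|(1-P)\sigma\|_3\lesssim\|\delta\sigma\|_2$ and the fact that $b_2$ is injective with closed range. This gives
\[
\begin{aligned}
\|\sigma\|_3+\|X\|_2\lesssim{}&\|L\sigma+\delta^*X\|_1+\|\delta\sigma\|_2+\|\sigma^\top\|_{5/2}\\
&+\|\tr_\gamma\pi\sigma\|_{3/2}+\|\delta_\gamma\pi\sigma\|_{1/2}+\|\sigma\|_0+\|X\|_0 .
\end{aligned}
\]
Hence $F(\mathcal U)$ is closed. Also, $F$ together with the conditions defining $\mathcal U$ is a semi-Fredholm operator between fixed Hilbert spaces, and it depends continuously on $(g,\Gamma)$. Thus $\dim\sU$ is upper semicontinuous. On any of our parameter spaces, it is therefore locally constant on an open dense set. Perturbations of $g$ or $\Gamma$ supported in the interior do not change $\mathcal U$.

\begin{lemma}\label{lem:variation}
Let $F(t)=F+tF_1+t^2F_2+O(t^3)$ be a smooth family of bounded operators $\mathcal U\to\cS^1\oplus\fX^2$, with $\dim\ker F(t)$ constant for small $t$. Let $u\in\sU$ and $w\in\sW$. Then $F_1u\in F(\mathcal U)$, so that $\la F_1u,w\ra=0$. Moreover, every $u_1\in\mathcal U$ with $Fu_1=-F_1u$ satisfies
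\begin{equation}\label{eq:second}
\la F_1u_1,w\ra+\la F_2u,w\ra=0 .
\end{equation}
\end{lemma}

\begin{proof}
Compose $F(t)$ with a bounded projection onto $F(\mathcal U)$. For small $t$ the result is onto $F(\mathcal U)$, so its kernels form a smooth bundle of rank $\dim\sU$. They contain the spaces $\ker F(t)$, and hence equal them. So $u$ extends to a smooth curve $u+tu_1+t^2u_2+O(t^3)$ in $\ker F(t)$. Then $Fu_1+F_1u=0$ and $Fu_2+F_1u_1+F_2u=0$. Pairing with $w$ proves the claims for this $u_1$. Any other $u_1$ differs from it by some $u'\in\sU$, and $\la F_1u',w\ra=0$.
\end{proof}

\subsection{Varying the error term}

\begin{proof}[Proof of Theorem~\ref{thm:errorterm}]
Take $\Gamma$ in the open dense set on which the three dimensions $\dim\sU$ are locally constant. We claim that for each pair \eqref{eq:pairs}, either $\sW=0$, or $\sigma=0$ for all $(\sigma,X)\in\sU$.

Suppose instead that $(\sigma,X)\in\sU$ and $(\eta,Y)\in\sW$ have $\sigma\neq0$ and $\eta\neq0$. Perturb $B\Gamma$ by $tE$, where $E$ is an endomorphism field supported in the interior. Then $F_1(\sigma,X)=(E\sigma,0)$ and $F_2=0$. By Lemma~\ref{lem:variation}, $\la E\sigma,\eta\ra=0$ for all $E$. So at every point $\sigma$ or $\eta$ vanishes.

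Choose closed coordinate balls $D_1,D_2$ in the interior on which $\sigma$ and $\eta$, respectively, have no zeros. They are disjoint. For $S_i\in\cS$ supported in $D_i$, the endomorphism
\[
Eh=\frac{(h,\sigma)}{|\sigma|^2}S_1+\frac{(h,S_2)}{|\eta|^2}\eta
\]
satisfies $E\sigma=S_1$ and $E^*\eta=S_2$. By Lemma~\ref{lem:variation}, there is $u_1=(\sigma_1,X_1)\in\mathcal U$ with $Fu_1=-(S_1,0)$. We take $u_1\perp\sU$, so that it depends only on $S_1$, and linearly. Equation \eqref{eq:second} says that $\la\sigma_1,S_2\ra=0$ for every $S_2$. Hence on $D_2$ we have $\sigma_1=0$, and $X_1$ is a Killing field.

For $S_1$ in a subspace of finite codimension, therefore, $u_1=0$ on $D_2$. Since $M\setminus D_1$ is connected, Proposition~\ref{prop:ucp} shows that $u_1$ is then supported in $D_1$. It follows that
\[
\la S_1,\eta'\ra=-\la u_1,F^*(\eta',Y')\ra=0\qquad\text{for all }(\eta',Y')\in\sN .
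\]
So the restrictions $\eta'|_{D_1}$ span a finite-dimensional space. So do the restrictions $(\eta',Y')|_{D_1}$, because $Y'$ is Killing on $D_1$ if $\eta'$ vanishes there. By Proposition~\ref{prop:ucp}, $\dim\sN<\infty$. This contradiction proves the claim.

For the third pair, the claim gives $\sE^1=0$. For the first, it gives $\sH^2=0$ or $\dim\sZ=k$. For the second, it gives $\sE^2=0$ or $\dim\sK=k$. The theorem now follows from \eqref{eq:euler}, \eqref{eq:dim3} and \eqref{eq:lower}.
\end{proof}

\subsection{Varying the metric}
From now on $\Gamma$ is fixed. The main step is the following pointwise statement.

\begin{proposition}\label{prop:key}
Let $(\sU,\sW)$ be one of the pairs \eqref{eq:pairs}, and suppose that $\dim\sU$ is constant on a neighborhood of $g$. Let $u=(\sigma,X)\in\sU$ and $w=(\eta,Y)\in\sW$. Then at every interior point, $\sigma$ or $\eta$ is a multiple of $g$.
\end{proposition}

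\begin{proof}
Fix an interior point $x_0$ and orthonormal covectors $\xi,e$ at $x_0$. Extend them to orthonormal covector fields near $x_0$ with $\xi=d\psi$, by taking for $\psi$ the signed distance to a hypersurface. For a cutoff function $\chi$ supported near $x_0$ and $\lambda\geq1$, set
\[
f=\chi\cos\lambda\psi,\qquad h=f\,e\otimes e,\qquad g_t=g+th .
\]
Regard $X,Y$ as vector fields and $\delta\sigma,\delta\eta$ as one-forms. Define $F(t)$ by $\la F(t)\,\cdot,\cdot\ra_g=\la F_{g_t}\,\cdot,\cdot\ra_{g_t}$. Then $F(t)$ is $F_{g_t}$ followed by a bundle automorphism, so Lemma~\ref{lem:variation} applies for each $\lambda$. Likewise, the formal adjoint of $F(t)$ is $F^*_{g_t}$ followed by a bundle automorphism. Both automorphisms are the identity at $t=0$. Since $Fu=0$ and $F^*w=0$, we get
\[
F_1u=\partial_t|_{t=0}F_{g_t}u,\qquad F_1^*w=\partial_t|_{t=0}F^*_{g_t}w .
\]
We shall compute the coefficient of $\lambda^2$ in \eqref{eq:second}.

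Let $\cO_j$ denote any section of the form $\sum_{i=0}^j\lambda^i(\alpha_i\cos\lambda\psi+\alpha_i'\sin\lambda\psi)$, where the $\alpha_i,\alpha_i'$ are smooth, independent of $\lambda$, and supported in $\operatorname{supp}\chi$. Since $d\psi\neq0$, its $H^m$ norm is $O(\lambda^{j+m})$ for every integer $m$. For $m<0$ this means the norm dual to $H^{-m}$.

\emph{Step 1: the first variation.} The second-order part of the Ricci tensor is
\[
\tfrac12g^{ab}\big(-\partial_a\partial_bg_{ij}-\partial_i\partial_jg_{ab}+\partial_a\partial_ig_{bj}+\partial_a\partial_jg_{bi}\big).
\]
The terms of $\partial_t\DRic_{g_t}\sigma$ with two derivatives of $h$ are obtained by replacing $g^{ab}$ with $-\sigma^{ab}$, and $g$ with $h$ inside the parentheses. Up to terms without derivatives of $h$, we also have
\[
\partial_t(\delta_{g_t}\sigma)_j=\sigma_j{}^b\big(\nabla^ah_{ab}-\tfrac12\partial_b\tr h\big)+\tfrac12\sigma^{ab}\nabla_jh_{ab}.
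\]
The variation of $\delta^*X$ is $\frac12\mathcal L_Xh=\cO_1$, and those of $B$ and $\Gamma^*$ contribute $\cO_0$. Put $a=\sigma(\xi,\xi)$ and $a'=\sigma(e,e)$. We obtain
\begin{equation}\label{eq:F1}
F_1u=\big(\lambda^2fR_\sigma+\cO_1,\ \ \delta(fN_\sigma)+\cO_0\big),
\end{equation}
where
\[
R_\sigma=-\tfrac12(a\,e\otimes e+a'\,\xi\otimes\xi)+\sigma(\xi,e)\,\xi\odot e+\tfrac14(a+a')g,\qquad
N_\sigma=\tfrac12(\sigma-a'g).
\]
The same formula gives $F_1^*w$, with $\eta$, $b=\eta(\xi,\xi)$ and $b'=\eta(e,e)$ in place of $\sigma,a,a'$.

\emph{Step 2: solving $Fu_1=-F_1u$.} For a symmetric tensor $R$, let $R^\perp$ be its restriction to $\xi^\perp$, extended by zero, and let $R^\parallel=R-R^\perp$. Then
\[
R_\sigma^\perp=\tfrac14(a+a')g^\perp-\tfrac12a\,e\otimes e,\qquad
R_\sigma^\parallel=\xi\odot z,\quad z=\tfrac14(a-a')\xi+\sigma(\xi,e)e .
\]
For any fixed tensor field $p$, \eqref{eq:DRic} gives $L(fp)=\frac12\lambda^2f\big(p^\perp-(\tr p^\perp)g^\perp\big)+\cO_1$. We therefore take
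\[
p=-2\Big(R_\sigma^\perp-\frac{\tr R_\sigma^\perp}{n-2}\,g^\perp\Big)-N_\sigma^\parallel,\qquad
X_1=-\lambda\chi\sin(\lambda\psi)\,z,\qquad\tilde u_1=(fp,X_1).
\]
With these choices,
\[
L(fp)=-\lambda^2fR^\perp_\sigma+\cO_1,\qquad \delta^*X_1=-\lambda^2fR_\sigma^\parallel+\cO_1,\qquad\delta(fp)=-\delta(fN_\sigma)+\cO_0 .
\]
Hence $F\tilde u_1+F_1u=(\cO_1,\cO_0)$. This has norm $O(\lambda^2)$ in $\cS^1\oplus\fX^2$.

For the third pair in \eqref{eq:pairs}, $\tilde u_1$ need not lie in $\mathcal U$, because of the condition $X=0$. In that case we conclude directly. By Lemma~\ref{lem:variation} there is $\sigma_1$ with $F(\sigma_1,0)=-F_1u$, and since $F(\mathcal U)$ is closed we may take $\|\sigma_1\|_3=O(\lambda^3)$. Pair the first component of this equation with $\delta^*X_1$. By Lemma~\ref{lem:orders}(a), $L^*\delta^*X_1=\cO_2$, so $\la L\sigma_1,\delta^*X_1\ra=O(\lambda^2)$. On the other hand, \eqref{eq:F1} shows that this pairing is $\lambda^4\int f^2|R_\sigma^\parallel|^2+O(\lambda^3)$. Thus $z=0$ at $x_0$. So $\sigma(\xi,e)=0$ for all orthonormal pairs, and $\sigma(x_0)$ is a multiple of $g$.

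For the rest of the proof we consider the first two pairs, for which $\tilde u_1\in\mathcal U$. Since $F(\mathcal U)$ is closed and contains $F_1u$, there is an exact solution $u_1\in\mathcal U$ with $u_1-\tilde u_1=O(\lambda^2)$ in $\cS^3\oplus\fX^2$.

\emph{Step 3: the second variation.} The section $F_1^*w=(\cO_2,\cO_1)$ has norm $O(\lambda^{-1})$ in the dual of $\cS^3\oplus\fX^2$. Therefore
\[
\la F_1u_1,w\ra=\la\tilde u_1,F_1^*w\ra+O(\lambda)=\lambda^2\int_Mf^2q_1+O(\lambda),
\]
where $q_1=(p,R_\eta)-(R_\sigma^\parallel,N_\eta)$. Explicitly,
\begin{equation}\label{eq:q1}
\begin{aligned}
q_1&=-2(R^\perp_\sigma,R^\perp_\eta)+\frac{2\tr R^\perp_\sigma\,\tr R^\perp_\eta}{n-2}-(N_\sigma,R^\parallel_\eta)-(N_\eta,R^\parallel_\sigma)\\
&=\frac{-(3n-7)ab+(n-3)(ab'+a'b)+(n-1)a'b'}{8(n-2)}-\frac{(a-a')(b-b')}4-\sigma(\xi,e)\eta(\xi,e).
\end{aligned}
\end{equation}

We need only the form of the other term in \eqref{eq:second}. In coordinates, the integrand of $\la F_{g_t}u,w\ra_{g_t}$ is a linear combination of $1$, $\partial g_t$, $\partial g_t\,\partial g_t$ and $\partial^2g_t$, with coefficients that are smooth functions of $x$ and $g_t$. In its $t^2$ coefficient, the terms of order $\lambda^2$ come from $\partial h\,\partial h$ and $h\,\partial^2h$. Hence
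\[
\lambda^{-2}\la F_2u,w\ra\longrightarrow\tfrac12\int_M\chi^2q_2\qquad(\lambda\to\infty),
\]
where $q_2$ is a quadratic form in $\xi$ whose coefficients, for the given $u$ and $w$, depend only on $x$ and $e(x)$. So \eqref{eq:second} gives $\int\chi^2(q_1+q_2)=0$ for all $\chi$. Thus $q_1+q_2=0$ at $x_0$, for every orthonormal pair $\xi,e$.

\emph{Step 4: the quartic term.} Fix $e$, and let $\xi$ range over the unit sphere of $e^\perp$. The coefficient of $ab$ in \eqref{eq:q1} is
\[
-\frac{3n-7}{8(n-2)}-\frac14=-\frac{5n-11}{8(n-2)}\neq0 .
\]
All other terms of $q_1+q_2$ are quadratic or constant in $\xi$. After homogenizing, we find that $|\xi|^2$ divides the polynomial $\sigma(\xi,\xi)\eta(\xi,\xi)$ on $e^\perp$. This polynomial therefore vanishes on all complex null covectors orthogonal to $e$.

Since $n\geq3$, every complex null covector is orthogonal to some real unit covector $e$, and $|\xi|^2$ is irreducible over $\mathbb C$. Hence $|\xi|^2$ divides $\sigma(\xi,\xi)$ or $\eta(\xi,\xi)$ on the whole of $T^*_{x_0}M$. This is the assertion.
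\end{proof}

To exclude multiples of $g$ we use a variant of the known fact that generic metrics have no local conformal Killing fields \cite{BCS05}. It is proved in the appendix.

\begin{lemma}\label{lem:jets}
Let $N$ be a compact manifold of dimension at least three, possibly with boundary. Let $\Phi(g)$ be a symmetric tensor whose value at $x$ is a smooth function of $x$ and $g(x)$. For a residual set of metrics $g$ on $N$, every vector field $X$ on an open subset of the interior which satisfies $\mathcal L_Xg=\phi g+\Phi(g)$ for some function $\phi$ is zero.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Fix an interior point $x_0$, with $\Gamma(x_0)\neq0$ if $\Gamma\not\equiv0$. Consider the metrics with the following properties.
\begin{enumerate}
\item[(i)] The dimensions of $\sZ$, $\sK$ and $\sE^1$ are constant near $g$.
\item[(ii)] If $\Gamma\not\equiv0$, then $\Gamma g$ and $\Gamma^*g$ are nonzero at $x_0$.
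\item[(iii)] Lemma~\ref{lem:jets} holds for $g$ with each of $\Phi=0$, $\Phi=B\Gamma g$ and $\Phi=\Gamma^*Bg$.
\item[(iv)] If $n\geq4$, then $c=0$.
\end{enumerate}
Property (i) is open and dense. So is (ii): it excludes a proper linear subspace for $g(x_0)$ and, since $(\Gamma^*g,\cdot)=\tr_g\Gamma(\cdot)$, one for $g^{-1}(x_0)$. Properties (iii) and (iv) are residual by Lemma~\ref{lem:jets}. For (iv) we apply it on $\Sigma$, and use that $g\mapsto\gamma$ is continuous and open. By Baire's theorem these metrics are dense. Fix one.

We claim that $\sU=0$ or $\sW=0$ for each pair \eqref{eq:pairs}. Let $u=(\sigma,X)\in\sU$ and $w=(\eta,Y)\in\sW$. By Proposition~\ref{prop:key}, every neighborhood of $x_0$ contains a ball on which one of $\sigma,\eta$ is everywhere a multiple of $g$.

Suppose that $\sigma=ag$ on such a ball. Since $\delta\sigma=0$, the function $a$ is constant. As $\DRic_g\,g=0$, the equation $Fu=0$ becomes $aB\Gamma g+\delta^*X=0$. Apply (iii) to $X$ if $a=0$, and to $-X/(2a)$ otherwise. This gives $X=0$ on the ball, and hence $a\Gamma g=0$ there. By (ii), $a=0$ or $\Gamma\equiv0$. In both cases $F(ag,0)=0$ on all of $M$. Proposition~\ref{prop:ucp} gives $u=(ag,0)$ everywhere, and $\sigma^\top=0$ forces $u=0$. If instead $\eta$ is a multiple of $g$ on the ball, the same argument, with $\eta(\nu)=0$, gives $w=0$. This proves the claim.

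For the third pair we get $\sE^1=0$. For the first, both alternatives give $\sH^2=0$ and $\dim\sZ=c$, by \eqref{eq:euler}.

If $n\geq4$, it follows that $\sZ=0$ on a dense set of metrics. This condition is open, by upper semicontinuity. By Theorems~\ref{thm:complex} and~\ref{thm:E2} it implies all of (1).

If $n=3$, the second pair and \eqref{eq:dim3} give $\dim\sK=\max(0,6\chi(M))$. Now $c$ is independent of $g$. Hence the conditions
\[
\sE^1=0,\qquad\dim\sZ\leq c,\qquad\dim\sK\leq\max(0,6\chi(M))
\]
define an open dense set. By \eqref{eq:euler} and \eqref{eq:dim3} they imply (2).
\end{proof}

\section{A ball on which uniqueness fails}\label{sec:example}

We construct a solution of $\DRic\,\sigma=0$, $\delta\sigma=0$ on $S^n$ that is locally pure gauge on a flat region. We then cut the sphere open inside that region.

\subsection{Reduction to a surface}
Let $\ell=n-2$, and consider a warped product $g=g_2+f^2g_{S^\ell}$ over a surface with metric $g_2$. A subscript $2$ refers to $g_2$. The Ricci eigenvalue along the fibres is
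\[
\varrho=\frac{\Delta_2f^\ell}{\ell f^\ell}+\frac{\ell-1}{f^2}.
\]
Let $K\neq0$ be a Killing field of the unit sphere $S^\ell$, and $\kappa=g(K,\cdot)$. For a one-form $\omega$ on the surface we use the Kaluza--Klein ansatz $\sigma=2\,\omega\odot\kappa$.

\begin{lemma}\label{lem:KK}
The tensor $\sigma$ satisfies $\delta\sigma=0$ and $\DRic_g\,\sigma=0$ provided that
\begin{equation}\label{eq:KK}
\delta_2(f^n\omega)=0,\qquad\delta_2(f^nd\omega)+2\varrho f^n\omega=0 .
\end{equation}
\end{lemma}

\begin{proof}
The field $K$ is Killing for $g$, and $\mathcal L_K\omega=0$. For horizontal $Z$ we have $\nabla_Z\kappa=Z(\log f)\kappa$. On forms pulled back from the surface, $\delta=f^{-\ell}\delta_2f^\ell$. Hence $\tr\sigma=0$ and
\[
\delta\sigma=\big(\delta\omega-2\omega(\nabla\log f)\big)\kappa=f^{-n}\delta_2(f^n\omega)\,\kappa .
\]
With $\Omega=d\omega$, the variation of the Christoffel symbols is
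\[
C_{a,ij}=\kappa_{(j}\Omega_{i)a}+\kappa_a\nabla_{(i}\omega_{j)}+2\omega_{(j}\nabla_{i)}\kappa_a ,
\]
and $(\DRic\,\sigma)_{ij}=\nabla^aC_{a,ij}$. Using $\mathcal L_K\delta^*\omega=0$ and $\nabla^a\nabla_i\kappa_a=\varrho\kappa_i$, we get
\[
(\DRic\,\sigma)_{ij}=\kappa_{(j}(\delta\Omega)_{i)}+2\nabla^a\kappa_{(j}\,\Omega_{i)a}+2\varrho\,\omega_{(j}\kappa_{i)} .
\]
This equals $\kappa\odot\big(f^{-n}\delta_2(f^n\Omega)+2\varrho\omega\big)$.
\end{proof}

\subsection{A solution on the sphere}
For $r\geq0$ and $\varphi\in\mathbb R/2\pi\mathbb Z$, take
\[
g_2=\Lambda(r)(dr^2+d\varphi^2),\qquad f=f(r),\qquad\omega=\psi(r)\,d\varphi .
\]
The first equation of \eqref{eq:KK} holds automatically. The second reads
\begin{equation}\label{eq:ode}
G'+2\varrho f^n\psi=0,\qquad G=-f^n\psi'/\Lambda .
\end{equation}
For $r\leq2$ set $\Lambda=1$, $f=r$ and $\psi=1$. Then $\varrho=0$, and $g$ is the flat metric on $B^{n-1}\times S^1$. Both $g$ and $\sigma$ are smooth along the axis $r=0$.

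Extend $\psi$ smoothly with $\psi'<0$ for $r>2$, and keep $\Lambda=1$. Since $\psi>0$, \eqref{eq:ode} is a regular second-order equation for $f$. Solve it up to some $r_1>2$. Then $G(r_1)>0$.

Where $m=-\psi'/\psi$ is positive, we can eliminate $\Lambda$ and write \eqref{eq:ode} as
\begin{equation}\label{eq:odeG}
G'=\frac{2(f^\ell)''}{\ell\,m f^\ell}\,G-2(\ell-1)f^\ell\psi,\qquad\Lambda=\frac{f^nm\psi}{G}.
\end{equation}
Extend $f$ to a smooth positive function that is constant for $r\geq r_1+1$. For small $\epsilon>0$, extend $m$ smoothly so that
\[
m\geq\tfrac12m(r_1)\ \text{ on }[r_1,r_1+\epsilon],\qquad m\geq1/\epsilon\ \text{ on }[r_1+\epsilon,r_1+1],\qquad m\geq2\ \text{ afterwards},
\]
with $m=2$ for large $r$. This determines $\psi$. In the linear equation \eqref{eq:odeG}, the coefficient of $G$ and the inhomogeneous term are both $O(\epsilon)$ in $L^1(r_1,\infty)$. So for small $\epsilon$ its solution stays above $G(r_1)/2$, and \eqref{eq:odeG} defines $\Lambda>0$.

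For large $r$ put $\zeta=e^{-r+i\varphi}$. Then $f$ is constant, $\psi=C_0|\zeta|^2$ and $G=C_1+C_2|\zeta|^2$, with $C_0,C_1>0$. Hence
\[
g_2=\frac{2C_0f^n}{C_1+C_2|\zeta|^2}|d\zeta|^2,\qquad\omega=C_0|\zeta|^2d\varphi
\]
extend smoothly over $\zeta=0$. The base is now a disc bounded by the axis, and the total space is $S^n$.

\subsection{Cutting the sphere open}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Cut the base along the slit $\{\varphi=0,\ 0\leq r\leq1\}$. Near the tip use coordinates $x+iy=\sqrt{r-1+i\varphi}$, on the half-disc $x\geq0$, $s:=x^2+y^2<\frac12$. The cut surface is diffeomorphic to a half-disc. Its diameter is the axis, and its arc consists of the two sides of the slit, which meet the axis orthogonally. So the total space $M$ is an $n$-ball.

The functions $f=r=1+x^2-y^2$ and $\varphi=2xy$ are smooth at the tip, but $g_2=4s(dx^2+dy^2)$ degenerates there. We keep $f$ and $\omega=d\varphi$, and replace $g_2$ in this chart by
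\[
\Lambda_1\,(a^{-1}dx^2+a\,dy^2),
\]
where $a$ and $\Lambda_1$ are smooth and positive, with $a=1$ and $\Lambda_1=4s$ for $s\geq\frac14$. Since $d\omega=0$, the equations \eqref{eq:KK} hold if
\begin{gather}
\partial_x(r^na\,y)+\partial_y(r^na^{-1}x)=0,\label{eq:tip1}\\
I:=\partial_x(a\,\partial_xr^\ell)+\partial_y(a^{-1}\partial_yr^\ell)=\ell(\ell-1)r^{\ell-2}\Lambda_1 .\label{eq:tip2}
\end{gather}
If $n=3$, both hold with $a=1$ and any $\Lambda_1$.

Let $n\geq4$. We look for $a$ as a function of $(r,s)$. With $b=\frac12r^n(a-a^{-1})$, equation \eqref{eq:tip1} follows from
\[
\partial_rb+\partial_s\sqrt{r^{2n}+b^2}=0 .
\]
Prescribe $b(1,s)=\epsilon b_0(s)$, where $0\leq b_0\in C_c^\infty(-\frac18,\frac18)$ and $b_0(0)=1$. Solutions are constant along characteristics, whose speed is $b/\sqrt{r^{2n}+b^2}$. For small $\epsilon>0$ the characteristics do not cross in $|r-1|\leq\frac12$. We obtain a smooth solution $b\geq0$ that is $O(\epsilon)$ in $C^1$ and vanishes for $s\geq\frac14$.

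Thus $a\geq1$, with $a>1$ at the tip, and $x\partial_xa$ and $y\partial_ya$ are $O(\epsilon s)$. Expanding $I$ gives
\[
I=2\ell r^{\ell-1}(a-a^{-1})+\big(4\ell(\ell-1)r^{\ell-2}+O(\epsilon)\big)s ,
\]
which is positive for small $\epsilon$. So \eqref{eq:tip2} defines a smooth positive $\Lambda_1$, equal to $4s$ for $s\geq\frac14$.

We now have a smooth metric $g$ on the ball and, by Lemma~\ref{lem:KK}, a nonzero $\sigma$ with $\delta\sigma=0$ and $\DRic_g\,\sigma=0$. Near $\Sigma$, $\varphi$ is a smooth real function that vanishes on $\Sigma$, and $\sigma=2\,d\varphi\odot\kappa=\mathcal L_{\varphi K}g$. By Lemma~\ref{lem:orders}(b), $\sigma^\top=0$ and $A'\sigma=0$. Hence $\sigma\in\sE^1$.
\end{proof}

\appendix

\section{Two auxiliary results}

\subsection{Proof of Proposition~\ref{prop:ucp}}
As for the Stokes system \cite{FL96}, we combine scalar Carleman estimates, with $\tau=\tr\sigma$ and $p=\delta X$ in the role of pressures. Let $F(\sigma,X)=(S,Z)$. Write $[\,\cdot\,]_j$ for a linear differential expression of order at most $j$ in the listed arguments. Then
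\begin{equation}\label{eq:system}
\begin{aligned}
\Delta p&=[\sigma,S]_2+[X]_1,&\Delta X&=[p,\sigma,S]_1+[X]_0,\\
\Delta\tau&=[p,\sigma,S]_0+[Z]_1,\qquad&\Delta\sigma&=[\tau]_2+[X,Z]_1+[\sigma,S]_0 .
\end{aligned}
\end{equation}
The second row consists of the equation $B^{-1}(L\sigma+\delta^*X)=B^{-1}S$ and its trace. The first row consists of $\delta\delta^*X=\delta S-\delta L\sigma$ and its divergence. Here we use that $\delta L$ has order one, and that $2\delta\delta^*X=\Delta X+dp-\Ric(X)$. If $S$ and $Z$ vanish, repeated use of these equations, in the order written, proves smoothness.

Suppose that the support of a solution $u$ is neither empty nor the whole manifold. Then some closed coordinate ball meets it in exactly one point $x_0$, which lies on the boundary of the ball. So there is a function $\psi$ near $x_0$, with $d\psi\neq0$, whose restriction to the support has a strict maximum at $x_0$. Put $\phi=e^{C\psi}$ with $C$ large. In coordinates, let
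\[
|v|_m=\sum_{|\alpha|\leq m}\lambda^{m-|\alpha|}\|e^{\lambda\phi}\partial^\alpha v\|_{L^2}.
\]
H\"ormander's Carleman estimate for the Laplacian \cite[Ch.~VIII]{Hor63} states that $|v|_2\lesssim\lambda^{1/2}|\Delta v|_0$, for large $\lambda$ and all smooth $v$ supported in a fixed small neighborhood of $x_0$. Since $|v|_m\leq\lambda^{-1}|v|_{m+1}$, lower-order terms and commutators can be absorbed. So for tensors, and for every $m$,
\[
|v|_{m+2}\lesssim\lambda^{1/2}|\Delta v|_m .
\]

Let $(\sigma,X)$ be any smooth pair supported in this neighborhood, and put $R=|S|_2+|Z|_3+|\sigma|_2+|X|_1$. The four equations \eqref{eq:system} give, in turn,
\[
|p|_2\lesssim\lambda^{1/2}R,\qquad|X|_3\lesssim\lambda R,\qquad|\tau|_4\lesssim\lambda R,\qquad|\sigma|_4\lesssim\lambda^{3/2}R .
\]
Since $|\sigma|_2+|X|_1\leq\lambda^{-2}(|\sigma|_4+|X|_3)$, for large $\lambda$ we get
\[
|\sigma|_4+|X|_3\lesssim\lambda^{3/2}\big(|S|_2+|Z|_3\big).
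\]
Apply this to $\chi u$, where $\chi$ is a cutoff equal to one near $x_0$. For some $\epsilon>0$, the support of $F(\chi u)$ lies in $\{\phi\leq\phi(x_0)-2\epsilon\}$. Letting $\lambda\to\infty$ shows that $\chi u=0$ where $\phi>\phi(x_0)-\epsilon$. This contradicts $x_0\in\operatorname{supp}u$. \qed

\subsection{Proof of Lemma~\ref{lem:jets}}
Let $d=\dim N$. Work in a chart, at a point $x$ where $X^1\neq0$. Solve the equation for $\partial_1g$ and differentiate repeatedly. This expresses the $m$-jet of $g$ as $j^m_xg=\Psi(y)$, with $\Psi$ smooth. The parameter $y$ consists of $x$, the $m$-jets of $X$ and $\phi$, and the derivatives of $g$ of order at most $m$ in the variables $x^2,\dots,x^d$. It has
\[
(d+1)\tbinom{m+d}d+O(m^{d-1})
\]
components. The jet $j^m_xg$ has $\frac{d(d+1)}2\binom{m+d}d$ components. Since $d\geq3$, we may fix $m$ so that the second number is the larger.

Let $C$ be a compact set of parameters. The metrics with $j^m_{x(y)}g\neq\Psi(y)$ for all $y\in C$ form an open set. To see that it is dense, fix $g$. Each $y$ determines, smoothly, a unique polynomial tensor $q$ of degree at most $m$ with $j^m_{x(y)}(g+q)=\Psi(y)$. By the dimension count these $q$ form a null set. Choose a small $q$ outside it, multiply by a fixed cutoff equal to one near $x(C)$, and add the result to $g$.

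Countably many charts, coordinate directions and sets $C$ cover all cases. The intersection of the corresponding open dense sets is the required residual set. \qed

\end{document}
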